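\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\Sbar}{\overline{\mathcal S}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\bos}{{\operatorname{bos}}}
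\newcommand{\triv}{{\operatorname{triv}}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\title{A short construction of the moduli space of stable supercurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that stable supercurves with Neveu--Schwarz and Ramond punctures form a smooth proper
Deligne--Mumford superstack. The main step is to trivialize odd first-order deformations, nodes included,
by splitting the even part of the dualizing sheaf.
\end{abstract}

\maketitle

\section{Introduction}

Supercurves degenerate in two ways, acquiring either a Neveu--Schwarz (NS) node or a Ramond node.
Deligne \cite{Deligne} defined stable supercurves, in which both kinds of nodes are allowed, and outlined a proof
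that they compactify the supermoduli space. Complete proofs, allowing punctures of both kinds, were given
by Felder, Kazhdan and Polishchuk \cite[Thm.~A]{FKP} and, independently, by Moosavian and Zhou \cite{MZ}.
The purpose of this paper is to give a simpler proof of their theorem.

\bigskip

\noindent
{\bf Theorem A}. {\it Families of stable supercurves of genus $g$, with $n_{NS}$ NS punctures and $n_R$ Ramond
punctures, form a Deligne--Mumford superstack $\Sbar=\Sbar_{g,n_{NS},n_R}$, which is smooth and proper over $\C$.}

\medskip

The proof in \cite{FKP} has three substantial parts. The first is Deligne's calculation of the miniversal deformations
of the two nodes. It starts from the syzygies of their equations and then decides by residues which deformations of the
superscheme are superconformal. The second is a local-to-global proof that deformations are unobstructed.
The third is the construction of a relatively ample line bundle, which gives descent and, through Hilbert superschemes,
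the representability of the diagonal. More recently, Ott \cite{Ott} obtained algebraicity from the super version of
Artin's criteria, with a deformation theory that again rests on explicit calculations at the nodes.
Bruzzo and Hern\'andez Ruip\'erez \cite{BH} obtained quotient presentations, more generally for stable supermaps,
from Hilbert superschemes and the ample bundle of \cite{FKP}.

We use none of these three parts, nor Artin's criteria. Over an even base, a stable supercurve is a curve $C$ with
a spin structure $L$. Given an odd first-order deformation $X$ of it, choose locally an even section $s$ of the dualizing
sheaf of $X$ (twisted by the Ramond punctures) that lifts a generator of the corresponding sheaf on $C$. Then every section $l$ of $L$
and every function $f$ on $C$ have unique lifts to $X$ such that
$$\wt l\cdot s=0, \qquad \de(\wt f)\in \OO_X\cdot s,$$
where $\de$ is the structure derivation. These lifts trivialize the deformation (Proposition \ref{rigid-prop}).
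The argument is the same at a smooth point and at a node of either type, and it uses no equations of the nodes.
Nothing more about odd deformations is needed: one writes down a family over a smooth superscheme, and a formal
argument shows that it is an \'etale chart. Smoothness and the representability of the diagonal are then consequences.

Several ingredients are borrowed. The passage to spin curves, the local triviality of odd deformations and the sheaf
that governs them are due to Deligne; what is new is the proof of the last two through Proposition \ref{rigid-prop},
and the observation that they suffice. The plan of starting from the stack of spin curves, and the family obtained by
exponentiating a \v Cech cocycle, are taken from \cite[Sec.~5.3]{FKP}. Wakabayashi \cite{W} had earlier built a different
compactification by thickening a stack of twisted spin curves. The reduction to trivial square-zero extensions is
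Schlessinger's device \cite{Sch}, and the way we use it is modeled on the representability theorems of derived
geometry (see \cite[App.~C]{TV}). The properties of the stack of spin curves are due to Cornalba \cite{Cornalba}
and Jarvis \cite{J1}, \cite{J2}. They are quoted in \cite{FKP}; we include a proof. The results of \cite{FKP} on the
canonical bundle of $\Sbar$ are not considered here.

The paper is organized as follows. Section \ref{basics-sec} contains the definitions and the case of an even base.
In Section \ref{def-sec} we prove a gluing lemma and classify odd first-order deformations.
Theorem A is proved in Section \ref{proof-sec}. Appendix \ref{spin-sec} treats the stack of spin curves.

\subsection*{Conventions}
Rings are Noetherian supercommutative $\C$-algebras, and superschemes are Noetherian. Superscripts $\pm$ denote even and
odd parts, and a ring $A$ is {\it even} if $A^-=0$. We set $A_\bos=A/J_A$, where $J_A$ is the nilpotent ideal generated by $A^-$,
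and define $X_\bos$ similarly. For a finite module $I$, we write $A[I]=A\oplus I$, with $I^2=0$.

Faithfully flat descent and the flatness criterion modulo a nilpotent ideal hold for such rings with the usual proofs.
So does the fact that a map to a flat module is bijective if it is bijective modulo a nilpotent ideal.
A morphism of finite type is affine, finite or proper if and only if its bosonic truncation is; see \cite{BH2} for this
and for the language of superstacks. We put $n=n_{NS}+n_R$ and assume $2g-2+n>0$, since otherwise $\Sbar$ is empty.

\section{Stable supercurves}\label{basics-sec}

In this section we recall the moduli problem, in the form given in \cite{Deligne} and \cite{FKP},
and identify its restriction to even bases.

\subsection{The dualizing sheaf}

Let $X\to S$ be flat, separated and of finite type, with Cohen--Macaulay fibers of pure dimension one.
The moduli problem is formulated in terms of the relative dualizing sheaf $\om_{X/S}$. We use the following
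basic facts of duality theory (see \cite[Sec.~3]{BHP}, \cite[Sec.~2]{BHM}).

\begin{itemize}
\item[(D1)] The sheaf $\om_{X/S}$ is coherent and flat over $S$. It is compatible with base change, with isomorphisms
and with restriction to open subsets. On a fiber it has no nonzero sections with finite support.
On the smooth locus it is the Berezinian of $\Omega_{X/S}$.
\item[(D2)] If $S$ is even and $X$ is finite over a family of nodal curves $C/S$, then
$\om_{X/S}=\sHom_{\OO_C}(\OO_X,\om_{C/S})$. Where $\OO_X=\OO_C[\theta]$ and $z$ is a coordinate on $C$, the section
$[dz|d\theta]$ corresponds to the map $a+c\theta\mapsto c\,dz$.
\end{itemize}

Flatness and base change hold for the same reason as for schemes. Locally $X$ is finite over an open subset of some
$\A^{N|0}_S$, on which $\OO_X$ has a free resolution of length $N-1$. The dual complex resolves $\om_{X/S}$,
and does so on every fiber.

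\subsection{Families of stable supercurves}

Let $U/S$ be smooth of dimension $1|1$. A {\it superconformal structure} with Ramond punctures $R_j$ is a subbundle
$\DD\subset\TT_{U/S}$ of rank $0|1$ such that the map $\DD^{\ot2}\to\TT_{U/S}/\DD$, given by half the bracket, is injective
with divisor $R=\sum R_j$. Here the $R_j$ are disjoint and smooth of dimension $0|1$ over $S$.
Taking Berezinians gives $\DD^{-1}\simeq\om_{U/S}(R)$, so the inclusion of $\DD$ is dual to an even derivation
$\de:\OO_U\to\om_{U/S}(R)$. The distribution $\DD$ determines $R$ and $\de$, and is determined by $\de$.

If $D$ is a local odd generator of $\DD$, then $\de f=e\cdot D(f)$ for an odd generator $e$ of $\om_{U/S}(R)$.
For instance, in coordinates $(z,\theta)$,
\begin{equation}\label{local-eq}
D=\pa_\theta+h(z)\theta\,\pa_z \quad\text{gives}\quad R=\{h=0\},\quad e=h^{-1}[dz|d\theta].
\end{equation}

\begin{definition}\label{stable-def}
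A {\it stable supercurve} over $S$ consists of a proper flat morphism $X\to S$ with Cohen--Macaulay fibers,
sections $P_1,\dots,P_{n_{NS}}$ and $S$-flat effective Cartier divisors $R_1,\dots,R_{n_R}$, all disjoint, and an even
$\OO_S$-linear derivation
$$\de:\OO_X\to\KK_X:=\om_{X/S}(R),\qquad R=\textstyle\sum R_j.$$
The following conditions are imposed.
\begin{itemize}
\item[(S1)] Some fiberwise dense open $U\subset X$, containing the punctures, is smooth of dimension $1|1$ over $S$,
and $\de|_U$ comes from a superconformal structure with Ramond punctures $R_j$.
\item[(S2)] On each geometric fiber, $\de$ is bijective on odd parts.
\item[(S3)] The bosonic truncation of each geometric fiber, marked by the punctures, is a stable $n$-pointed curve of genus $g$.
\end{itemize}
We write $\Sbar(S)$, or $\Sbar(A)$ if $S=\Spec A$, for the groupoid of these data.
\end{definition}

Below $U$ always denotes an open set as in (S1). The next lemma allows us to check identities on $U$.

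\begin{lemma}\label{density-lem}
A local section of $\OO_X$ or of $\KK_X$ that vanishes on $U$ is zero.
\end{lemma}

\begin{proof}
Let $F$ be either sheaf, and let $S=\Spec A$. Filter $A$ by ideals with successive quotients $A/\fp$, up to parity, with $\fp$ prime.
By flatness, $F$ is filtered by the sheaves $F/\fp F$, and $F/\fp F\subset F\ot_Ak(\fp)$.
The last sheaf is the restriction of $F$ to a fiber, so it has no nonzero sections supported on the finite complement of $U$ in that fiber.
\end{proof}

\subsection{Even bases and spin curves}

For a stable pointed curve $(C,p_1,\dots,p_{n_{NS}},r_1,\dots,r_{n_R})$ over an even base $S$, we put
$$p=\textstyle\sum p_i,\qquad r=\sum r_j,\qquad K=\om_{C/S}(r),\qquad \om_{\log}=K(p).$$
A {\it spin structure} on it is an $S$-flat coherent sheaf $L$, torsion-free of rank one on every fiber, with a pairing
$b:L\ot L\to K$ that induces an isomorphism $L\to\sHom(L,K)$. Note that $L$ is invertible on the smooth locus of $C/S$.
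Let $\NN$ be the stack of stable pointed curves of genus $g$ with a spin structure.

\begin{lemma}\label{even-lem}
The restriction of $\Sbar$ to even bases is $\NN$. The supercurve corresponding to $(C,L,b)$ has
\begin{equation}\label{even-eq}
\OO_X=\OO_C\oplus L,\quad \KK_X=K\oplus\de L,\quad L\cdot L=0,\quad L\cdot K=0,\quad
\de|_{\OO_C}=d,\quad \de(l)\,l'=b(l,l').
\end{equation}
\end{lemma}

\begin{proof}
Given $X$, put $C=(|X|,\OO_X^+)$ and $L=\OO_X^-$. As direct summands of $\OO_X$, the sheaves $\OO_C$ and $L$ are flat over $S$ and
commute with base change. We have $L\cdot L=0$ on $U$, hence everywhere, so $C=X_\bos$. The $P_i$ factor through sections $p_i$ of $C$.
The $R_j$ have even equations, so they are preimages of divisors $r_j\subset C$, and these are sections by (S1) and (S3).
Thus $C$ is a stable pointed curve. The sheaf $L$ is fiberwise torsion-free by the Cohen--Macaulay condition, and has rank one by (S1).

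By (D2), $\KK_X=K\oplus\sHom(L,K)$ and $L\cdot K=0$. Hence $\de:L\to\sHom(L,K)$ is $\OO_C$-linear. It is an isomorphism
by (S2) and the flatness of its target, and this defines $b$. On $U$ choose a local coordinate $z$ on $C$ and a generator $\theta$ of $L$.
Then $\DD$ has a generator of the form \eqref{local-eq}, which gives $\de|_{\OO_C}=d$ and $b(\theta,\theta)=dz/h$.
By Lemma \ref{density-lem}, $\de|_{\OO_C}=d$ everywhere.

Conversely, given $(C,L,b)$, define $X$ and $\de$ by \eqref{even-eq}. On the smooth locus of $C$, define $h$ by $b(\theta,\theta)=dz/h$.
Then \eqref{local-eq} verifies (S1), and the other conditions are immediate. The two constructions are functorial and mutually inverse.
\end{proof}

\begin{lemma}\label{vanishing-lem}
For a spin curve over an algebraically closed field, one has $\chi(L)=n_R/2$ and $H^0(C,L\ot\om_{\log}^{-k})=0$ for $k\ge1$.
\end{lemma}

\begin{proof}
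Since $L\simeq\sHom(L,\om_C)(r)$, Serre duality gives $\chi(L)=-\chi(L)+n_R$. If $v$ is a section of $L\ot\om_{\log}^{-k}$, then
$b(v,v)$ is a section of $K\ot\om_{\log}^{-2k}\subset\om_{\log}^{1-2k}$. This bundle has negative degree on every component, so $b(v,v)=0$.
Hence $v$ vanishes generically, and $v=0$.
\end{proof}

For a spin curve over an even ring $B$, set
$$\GG=L\ot\om_{\log}^{-1},\qquad E=H^1(C,\GG).$$
By Lemma \ref{vanishing-lem} and the base change theorem, $E$ is a projective $B$-module of rank $m=2g-2+n_{NS}+n_R/2$ that commutes with base change,
and for every $B$-module $M$,
\begin{equation}\label{coh-eq}
H^0(C,M\ot_B\GG)=0,\qquad H^1(C,M\ot_B\GG)=M\ot_BE.
\end{equation}

The following purely even result is proved in Appendix \ref{spin-sec}.

\begin{theorem}[Cornalba, Jarvis]\label{spin-thm}
$\NN$ is a smooth proper Deligne--Mumford stack over $\C$.
\end{theorem}

\section{Deformations}\label{def-sec}

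In this section we prove the two facts about deformations of supercurves that we need. The first is formal.
The second is the heart of the proof.

\subsection{Gluing over a fibered product of rings}

\begin{lemma}\label{gluing-lem}
Let $A_1\to A_0\leftarrow A_2$ be surjections with nilpotent kernels, and let $A=A_1\times_{A_0}A_2$. Then
$\Sbar(A)\to\Sbar(A_1)\times_{\Sbar(A_0)}\Sbar(A_2)$ is an equivalence.
\end{lemma}

\begin{proof}
We first recall the statement for flat modules (cf.\ \cite[Lem.~3.4]{Sch}). If $F$ is flat over $A$ and $F_i=F\ot_AA_i$, then tensoring
$0\to A\to A_1\times A_2\to A_0\to0$ with $F$ gives $F=F_1\times_{F_0}F_2$. Conversely, let $F_1$, $F_2$ be flat over $A_1$, $A_2$, with a
common reduction $F_0$, and define $F$ by this formula. Put $I=\ker(A\to A_2)=\ker(A_1\to A_0)$. The projections $F\to F_i$ are surjective,
and the kernel of $F\to F_2$ is $IF_1=IF$. So $F\ot_AA_2=F_2$, and by symmetry $F\ot_AA_1=F_1$. Finally,
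$I\ot_AF=I\ot_{A_1}F_1=IF$, so $F$ is flat by the flatness criterion.

Now let $X_1$, $X_2$ be stable supercurves with a common reduction $X_0$. On their common topological space put
$\OO_X=\OO_{X_1}\times_{\OO_{X_0}}\OO_{X_2}$. This defines a flat superscheme over $A$ that restricts to $X_1$ and $X_2$.
It has the same fibers, it is proper, and it is smooth on $U=U_1\cap U_2$. The punctures and the distributions glue in the same way;
the glued ideal of $R_j$ and the glued distribution are locally free, because they are $A$-flat with locally free reductions.
By (D1) and the first paragraph, $\KK_X=\KK_{X_1}\times_{\KK_{X_0}}\KK_{X_2}$, so the derivations glue as well.
The identities required by (S1) hold over $A$ because they hold over $A_1$ and $A_2$. The first paragraph also shows that every family
over $A$ is glued from its restrictions, and that compatible isomorphisms glue uniquely.
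\end{proof}

\subsection{Odd first-order deformations}

Let $X_0$ be a stable supercurve over an even ring $B$, with spin curve $(C,L,b)$. Let $M$ be a finite $B$-module placed in odd degree.
Let $X$ be a {\it deformation} of $X_0$ over $B[M]$, that is, a stable supercurve over $B[M]$ whose reduction modulo $M$ is identified with $X_0$.
Isomorphisms of deformations, over $C$ or over an open subset, are required to be the identity modulo $M$ and to preserve $\de$ and the punctures.
Let $X^{\triv}$ be the pull-back of $X_0$ to $B[M]$.

By flatness and \eqref{even-eq} we have exact sequences (tensor products are over $B$)
\begin{align*}
&0\to M\ot L\to\OO_X^+\to\OO_C\to0, && 0\to M\ot\OO_C\to\OO_X^-\to L\to0,\\
&0\to M\ot\de L\to\KK_X^+\to K\to0, && 0\to M\ot K\to\KK_X^-\to\de L\to0.
\end{align*}
Since $L\cdot K=0$, the ideal $M\ot L$ annihilates $\KK_X^+$. Thus {\it $\KK_X^+$ is an $\OO_C$-module}.
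Let $\EE_X\subset\KK_X^+$ consist of the sections $s$ with $P_i^*s=0$ for all $i$. The line bundle $P_i^*\KK_X$ has rank $0|1$, so its even part is
$M\ot p_i^*\de L$, which is a quotient of $M\ot\de L$. Identifying $\de L$ with $L$, we obtain an extension of $\OO_C$-modules
\begin{equation}\label{ext-eq}
0\to M\ot L(-p)\to\EE_X\to K\to0.
\end{equation}
As $K$ is invertible, this extension splits locally, and its splittings form a torsor under $\sHom(K,M\ot L(-p))=M\ot\GG$. We denote its class by
$$\kappa(X)\in H^1(C,M\ot\GG)=M\ot E.$$
Splittings pull back to splittings, so $\kappa$ is compatible with change of the pair $(B,M)$. The deformation $X^\triv$ has a tautological splitting $\si_0$.

\begin{prop}\label{rigid-prop}
Let $\si:K\to\EE_X$ be a splitting of \eqref{ext-eq} over an open subset of $C$. Over this subset there is a unique isomorphism of deformations
$X^\triv\simeq X$ under which $\si_0$ corresponds to $\si$.
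\end{prop}

\begin{proof}
The assertion is local, so we may assume that $K$ has a generator $s_0$. Put $s=\si(s_0)$. Then $\si(K)=\OO_X^+s$.

\medskip
\noindent
{\bf Step 1}. {\it Each $l\in L$ has a unique odd lift $\wt l$ with $\wt l\,s=0$. Each $f\in\OO_C$ has a unique even lift $\wt f$ with $\de\wt f\in\si(K)$.}

Indeed, any odd lift of $l$ multiplies $s$ into $M\ot K$, because $ls_0=0$. The lifts form a torsor under $M\ot\OO_C$, and multiplication by $s$ is a
bijection $M\ot\OO_C\to M\ot K$. Similarly, the even lifts of $f$ form a torsor under $M\ot L$, and $\de$ maps $M\ot L$ bijectively onto $M\ot\de L$,
which is a complement to $\si(K)$ in $\KK_X^+$.

For $(X^\triv,\si_0)$ these lifts are $1\ot l$ and $1\ot f$. So the required isomorphism must send $1\ot l$ to $\wt l$ and $1\ot f$ to $\wt f$, which proves its uniqueness.

\medskip
\noindent
{\bf Step 2}. {\it The lifts define an isomorphism of superschemes.}

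By uniqueness and the Leibniz rule, lifting is $B$-linear, $\wt1=1$, $\wt{ff'}=\wt f\,\wt{f'}$ and $\wt{fl}=\wt f\,\wt l$.
Locally on $U$, write $s=e\theta$, where $e$ is an odd generator of $\KK_X$ and $\theta$ is an odd function. Since $s_0$ generates $K$, the reduction of $\theta$
generates $L$. Since $\theta s=0$, the function $\theta$ is the lift of its reduction. Therefore every $\wt l$ has the form $\wt f\theta$,
and so $\wt l\;\wt{l'}=0$ on $U$. By Lemma \ref{density-lem} this holds everywhere. We obtain a homomorphism of $B[M]$-algebras
$$B[M]\ot\OO_{X_0}\to\OO_X,$$
equal to the identity modulo $M$. It is bijective by flatness, and we use it to identify $X$ with $X^\triv$ as a superscheme.

\medskip
\noindent
{\bf Step 3}. {\it This identification respects the punctures, $\de$ and the splittings.}

We work on $U$, with $\theta$ as above. The equation $P_i^*s=0$ means that $P_i^*\theta=0$, so $P_i^*\wt l=0$ for all $l$.
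Also $P_i^*\wt f$ lies in $B[M]^+=B$, so it equals $p_i^*f$. Thus $P_i$ is pulled back from $X_0$.

Let $z$ be the lift of a local coordinate on $C$. The subbundle $\DD$ has a generator $\pa_\theta+\gamma\pa_z$ with $\gamma$ odd, and then $\de z=e'\gamma$
for an odd generator $e'$ of $\KK_X$. The condition $\de z\in\OO_X^+s$ says that $\gamma\in\OO_X^+\theta$. Hence $\gamma s=0$, so $\gamma$ is one of the lifts $\wt l$.
Thus $\DD$ is pulled back from $X_0$, and therefore so are $R$ and $\de|_U$.

Finally, on $U$ both $\si$ and $\si_0$ have image $\theta\KK_X^-$, so they agree there.
By Lemma \ref{density-lem}, the two derivations and the two splittings agree everywhere.
\end{proof}

\begin{cor}\label{odd-cor}
The sheaf of automorphisms of the deformation $X^\triv$ is $M\ot\GG$. Deformations of $X_0$ over $B[M]$ have no nontrivial global automorphisms,
and $\kappa$ is a bijection from their isomorphism classes to $M\ot E$.
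\end{cor}

\begin{proof}
A local automorphism of $X^\triv$ acts on the extension \eqref{ext-eq}, trivially on its two ends, hence through a section of $M\ot\GG$.
By Proposition \ref{rigid-prop}, this identifies the two sheaves of groups. The same proposition shows that every deformation $X$ is locally trivial,
and that its torsor of trivializations is the torsor of splittings of \eqref{ext-eq}. Since trivial deformations can be glued along any cocycle,
deformations are equivalent to $M\ot\GG$-torsors. Now apply \eqref{coh-eq}.
\end{proof}

\section{Proof of Theorem A}\label{proof-sec}

We check descent, construct families over smooth superschemes, and show that they form an \'etale atlas.
The remaining properties of $\Sbar$ are read off from the atlas.

\subsection{Descent}\label{descent-sec}

Let $S'\to S$ be an \'etale surjection of affine superschemes, and let $X'\in\Sbar(S')$ have a descent datum.
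The stable curve $X'_\bos$ over $S'_\bos$ descends to a stable curve $C$ over $S_\bos$. The preimage in $X'$ of an affine open subset of $C$ is affine
and is preserved by the descent datum, so it descends to an affine superscheme over $S$. These superschemes glue to a superscheme $X/S$.
The punctures, the map $\Omega_{X'/S'}\to\KK_{X'}$ defined by $\de$, and isomorphisms of families all descend, by descent of modules and of morphisms.
The conditions of Definition \ref{stable-def} are \'etale local on $S$; for (S1) take the image of $U'$ in $X$.
Families clearly glue over Zariski covers, so $\Sbar$ is a stack in the \'etale topology.

\subsection{Construction of the charts}\label{chart-sec}

Let $V=\Spec B\to\NN$ be \'etale, and let $X_0/V$ be the corresponding supercurve, with spin curve $(C,L,b)$. By Theorem \ref{spin-thm}, $V$ is smooth.
Shrinking $V$ around any given closed point, we may assume that $E$ is free and that a power of $\om_{\log}$ has two sections without common zeros.
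Their nonvanishing loci form an affine cover $C=Y_0\cup Y_1$. Choose $c_1,\dots,c_m\in\GG(Y_0\cap Y_1)$ whose classes form a basis of $E$. Put
$$\Lambda=B[\tau_1,\dots,\tau_m],\qquad W=\Spec\Lambda=V\times\A^{0|m},$$
where the $\tau_i$ are odd variables.

Apply Corollary \ref{odd-cor} to $M=\bigoplus B\tau_i$. The section $\sum\tau_i\ot c_i$ gives an automorphism of $X^\triv$ over $Y_0\cap Y_1$.
It acts on functions as $1+\sum\tau_iv_i$, where the $v_i$ are odd $B$-linear derivations of $\OO_{X_0}$. Comparing coefficients of $\tau_i$, we see that
each $v_i$ preserves the ideals of the punctures and satisfies $[v_i,\DD]\subset\DD$ on $U$.

Now regard $v=\sum\tau_iv_i$ as an even nilpotent derivation of $\Lambda\ot_B\OO_{X_0}$. It preserves the punctures and $\DD$, hence so does the automorphism $\exp(v)$.
Therefore $\exp(v)$ preserves $\de$ on $U$, and by Lemma \ref{density-lem} it does so on all of $Y_0\cap Y_1$. Gluing the restrictions of $X_0\times_VW$ to $Y_0$ and $Y_1$
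by $\exp(v)$, we obtain a stable supercurve $\XX/W$ that extends $X_0$. Its reduction over $\Lambda/(\tau_1,\dots,\tau_m)^2=B[M]$ has class
\begin{equation}\label{KS-eq}
\kappa=\textstyle\sum\tau_i\ot[c_i],
\end{equation}
for the appropriate direction of the gluing. Let $W\to\Sbar$ be the morphism defined by $\XX$.

\subsection{The charts are \'etale}

\begin{prop}\label{etale-prop}
For every ring $A$, the functor
$$W(A)\to V(A_\bos)\times_{\NN(A_\bos)}\Sbar(A)$$
is an equivalence.
\end{prop}

\begin{proof}
Call a surjection $A'\to A$ {\it good} if $W(A')\to W(A)\times_{\Sbar(A)}\Sbar(A')$ is an equivalence. This means that, for every $w\in W(A)$,
the set of lifts of $w$ to $A'$ maps by an equivalence to the groupoid of lifts of $w^*\XX$ to $A'$. A composition of good surjections is good.
We have to show that $A\to A_\bos$ is good.

\medskip
\noindent
{\bf Step 1}. {\it If $A_0$ is even and $I$ is a finite $A_0$-module, then $A_0[I]\to A_0$ is good.}

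We have $A_0[I]=A_0[I^+]\times_{A_0}A_0[I^-]$, so by Lemma \ref{gluing-lem} we may assume that $I$ is even or odd.
If $I$ is even, then so is $A_0[I]$, and the claim holds because $V\to\NN$ is \'etale. If $I$ is odd, then a lift of $w:\Lambda\to A_0$ is
an arbitrary choice of images $\mu_i\in I$ of the $\tau_i$. By \eqref{KS-eq}, the corresponding deformation has class $\sum\mu_i\ot[c_i]\in I\ot_BE$.
Since the $[c_i]$ form a basis, the claim follows from Corollary \ref{odd-cor}.

\medskip
\noindent
{\bf Step 2}. {\it A surjection $A'\to A$ is good if its kernel $I$ satisfies $I\subset J_{A'}$ and $J_{A'}I=0$.}

Put $A_0=A'_\bos$, and let $a\mapsto\bar a$ be the projection $A'\to A_0$. There is a ring isomorphism
$$A'':=A'\times_AA'\simeq A'\times_{A_0}A_0[I],\qquad (a,a')\mapsto\bigl(a,\ \bar a+(a'-a)\bigr),$$
compatible with the first projections. Let $w\in W(A)$, with reduction $w_0\in W(A_0)$. Since $W$ is smooth, $w$ has a lift $w'\in W(A')$.
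Applying Lemma \ref{gluing-lem} to the two descriptions of $A''$, we get equivalences
$$\{\text{lifts of }w^*\XX\text{ to }A'\}\longleftarrow\{\text{lifts of }w'^*\XX\text{ to }A''\}\longrightarrow\{\text{lifts of }w_0^*\XX\text{ to }A_0[I]\},$$
where the middle term refers to the first projection $A''\to A'$. There are similar bijections for lifts of $w$, $w'$ and $w_0$, and they are compatible with
$W\to\Sbar$. So Step 2 follows from Step 1.

\medskip
Finally, $A\to A_\bos$ is the composition of finitely many surjections $A/J_A^{k+1}\to A/J_A^k$ with $k\ge1$, and Step 2 applies to each of them.
\end{proof}

\begin{cor}\label{etale-cor}
The morphism $W\to\Sbar$ is representable, affine and \'etale.
\end{cor}

\begin{proof}
Fix a morphism $\Spec A\to\Sbar$. Since $\NN$ has finite diagonal, $V\times_\NN\Spec A_\bos$ is the spectrum of an \'etale $A_\bos$-algebra $Q_0$.
As $A^+\to A_\bos$ is surjective with nilpotent kernel, $Q_0$ lifts to an \'etale $A^+$-algebra $Q$. For an $A$-algebra $A'$, Proposition \ref{etale-prop} gives
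$$(W\times_{\Sbar}\Spec A)(A')=\Hom_{A_\bos}(Q_0,A'_\bos)=\Hom_{A^+}(Q,A'^+)=\Hom_A(Q\ot_{A^+}A,A').$$
So the fibered product is $\Spec(Q\ot_{A^+}A)$, which is \'etale over $\Spec A$.
\end{proof}

\subsection{End of the proof}

Finitely many of the schemes $V$ of Sec.~\ref{chart-sec} cover $\NN$. From now on let $V$ and $W$ denote the corresponding disjoint unions.
Then $W$ is a smooth affine superscheme, and $W\to\Sbar$ is representable, affine and \'etale. It is surjective, since geometric points of $\Sbar$ are geometric points of $\NN$.

In particular, $Z=W\times_{\Sbar}W$ is an affine superscheme of finite type. The morphism $Z\to W\times W$ is finite, because its bosonic truncation is
$V\times_\NN V\to V\times V$. Any two families over a base $S$ are, \'etale locally on $S$, pulled back from $W$. So their sheaf of isomorphisms is
\'etale locally a pull-back of $Z\to W\times W$, and by descent it is represented by a finite $S$-superscheme. Thus the diagonal of $\Sbar$ is representable and finite.

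We conclude that $\Sbar$ is a separated Deligne--Mumford superstack, namely the quotient of the \'etale groupoid $Z\rightrightarrows W$.
It is smooth and of finite type (in particular, limit preserving), because $W$ and $Z$ are. Its bosonic truncation is $\NN$ by Lemma \ref{even-lem},
so it is proper by Theorem \ref{spin-thm}. This proves Theorem A. \qed

\begin{remark}
The atlas shows that the odd dimension of $\Sbar$ is $2g-2+n_{NS}+n_R/2$. It also shows that every stable supercurve is,
\'etale locally on the base and Zariski locally on the curve, pulled back from a family over an even base, since this is true of $\XX$ by construction.
\end{remark}

\appendix

\section{The stack of spin curves}\label{spin-sec}

Here we prove Theorem \ref{spin-thm}, for the definition of $\NN$ used above. All rings and schemes in this appendix are even.
The result is that of \cite{Cornalba}, \cite{J1}, \cite{J2}, and the local model in Step 2 is the one found there and in \cite{AJ}.
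We use the following standard facts.

\begin{itemize}
\item[(a)] $\Mbar_{g,n}$ is a smooth proper Deligne--Mumford stack, and $\om_{\log}^3$ is relatively very ample on its universal curve \cite{DM}, \cite{Kn}.
\item[(b)] Let $A'\to A$ be a surjection of local Artinian rings, and let $C$ be a stable pointed curve over $A$. Any flat lifts to $A'$ of the completed local rings
at the nodes are induced by a lift of $C$ (\cite[Prop.~1.5]{DM}; \cite[Deformation Problems]{Stacks}).
\item[(c)] Flat coherent sheaves on a family of stable curves form an algebraic stack, locally of finite type over the base \cite[Thm.~4.6.2.1]{LMB}.
Maps from a coherent sheaf on such a family to a flat coherent sheaf are parametrized by a scheme that is affine and of finite type over the base \cite[7.7.8]{EGA}.
\item[(d)] For a morphism of finite type of Noetherian Deligne--Mumford stacks, the valuative criteria of separatedness and properness need only be checked for
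discrete valuation rings whose generic point maps to a given dense open substack of the source (\cite[Sec.~4]{DM}; \cite[More on Morphisms of Stacks]{Stacks}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{spin-thm}]
{\bf Step 1}. {\it $\NN$ is a Deligne--Mumford stack of finite type.}

Being fiberwise torsion-free of rank one is an open condition on a flat sheaf $L$. For such $L$, the sheaf $\sHom(L,K)$ is flat and commutes with base change,
by (D1) and (D2). So it is an open condition on $b$ that $L\to\sHom(L,K)$ be an isomorphism. By (a) and (c), $\NN$ is algebraic and locally of finite type.

On a geometric fiber, $H^1(L\ot\om_{\log}^3)$ is dual to $H^0(L(-r)\ot\om_{\log}^{-3})$, which vanishes by Lemma \ref{vanishing-lem}. Thus $L$ is $2$-regular
with respect to $\om_{\log}^3$. By the same lemma its Hilbert polynomial is fixed. Hence all the sheaves $L$ occur in one relative Quot scheme, and $\NN$ is of finite type.

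An automorphism of $(L,b)$ over the identity of $C$ is $\pm1$ on each component of the smooth locus, and it is determined by these signs.
So geometric points have finite automorphism groups. In characteristic zero this means that $\NN$ is Deligne--Mumford.

\medskip
\noindent
{\bf Step 2}. {\it $\NN$ is smooth, and the locus of smooth curves is dense.}

Let $(A,\fm)$ be a local Artinian ring with residue field $\C$. For $t\in\fm$, let $O_t$ and $L_t$ be the parts of even and of odd degree in the commutative ring
$A[\![\xi_1,\xi_2]\!]/(\xi_1\xi_2-t)$. They are flat over $A$. With $x=\xi_1^2$ and $y=\xi_2^2$, their monomial bases show that
$$O_t=A[\![x,y]\!]/(xy-t^2),\qquad L_t=\langle\,\xi_1,\xi_2\mid x\xi_2=t\xi_1,\ y\xi_1=t\xi_2\,\rangle.$$
Multiplication defines a pairing $L_t\ot L_t\to O_t$.

Let $(C,L,b)\in\NN(A)$, and let $q$ be a node at which $L$ is not free. Let $O$ and $\hat L$ be the completions of $\OO_C$ and $L$ at $q$, and trivialize $K$ there.
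We claim that $(O,\hat L,b)$ is one of these models. Modulo $\fm$, the module $\hat L$ is the normalization of the node, since this is the only non-free torsion-free
module of rank one (see \cite[Sec.~1.2]{J1}). Lift its generators on the two branches to $\xi_1,\xi_2\in\hat L$, and put
$$x=b(\xi_1,\xi_1),\qquad y=b(\xi_2,\xi_2),\qquad t=b(\xi_1,\xi_2).$$
Modulo $\fm$, the element $t$ vanishes on both branches, so $t\in\fm O$. Since $b$ is perfect, $x$ and $y$ reduce to coordinates on the two branches, so $O=A+(x,y)$.
The identities $b(l,l')=b(l',l)$ and $b(l,l')\,l''=b(l,l'')\,l'$ hold on the smooth locus of $C$, hence everywhere by Lemma \ref{density-lem}.

Suppose that $t\in\fm+\fm^kO$ with $k\ge1$. Write $t=t_0+\alpha x+\beta y$, with $t_0\in\fm$ and $\alpha,\beta\in\fm^kO$. Then
$$b(\xi_1-\beta\xi_2,\ \xi_2-\alpha\xi_1)=t_0+\alpha\beta t\in\fm+\fm^{2k}O.$$
After finitely many such changes of generators we have $t\in\fm$. The identities above give $x\xi_2=t\xi_1$ and $y\xi_1=t\xi_2$, and therefore $xy=t^2$.
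The resulting maps $O_t\to O$ and $L_t\to\hat L$ respect the pairings. They are bijective modulo $\fm$, hence bijective by flatness. This proves the claim.

Now let $A'\to A$ be a surjection of local Artinian rings. At each node $q$ as above, lift $t$ to $t'\in A'$. By (b), lift $C$ to a curve $C'$ whose completed local ring at $q$ is $O_{t'}$,
and lift the trivialization of $K$. At the remaining nodes the lift of the local ring may be prescribed arbitrarily. Away from the points $q$, and on their punctured formal neighborhoods,
$(L,b)$ is a square root of the line bundle $K$. Square roots extend over nilpotent thickenings, uniquely up to a unique isomorphism.
So the extension over the complement of the points $q$ glues with the modules $L_{t'}$, by formal gluing of coherent sheaves, to a spin structure on $C'$.
Hence $\NN$ is smooth. Applying this construction successively over $\C[t]/(t^k)$, with the parameter $t$ at every node, we deform any spin curve over $\C$ to a
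$\C[\![t]\!]$-point of $\NN$ with smooth generic fiber.

\medskip
\noindent
{\bf Step 3}. {\it $\NN\to\Mbar_{g,n}$ is proper.}

By (d) and Step 2, it suffices to consider a stable pointed curve $C$ over a discrete valuation ring, with smooth generic fiber. Then $C$ is a normal surface.
Let $j:U\to C$ be the complement of the nodes.

Restriction is an equivalence from spin structures on $C$ to square roots of $K|_U$. Indeed, $L\simeq\sHom(L,K)$ is reflexive, so $L=j_*j^*L$.
Conversely, the push-forward of a line bundle on $U$ is coherent and reflexive. It has depth two at the nodes, so it is flat with torsion-free special fiber.
The pairing extends to it and is perfect, because a map of reflexive sheaves that is bijective on $U$ is bijective.

The isomorphisms between two square roots of $K|_U$ form a finite \'etale cover of the normal scheme $U$. So an isomorphism over the generic fiber extends uniquely,
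which proves separatedness. Finally, given a square root on the generic fiber, extend it to a line bundle $L'$ on the regular scheme $U$.
The pairing extends to an isomorphism $L'^2\simeq K(F)$, for a divisor $F$ supported on the special fiber. After adjoining a square root of the uniformizer we have $F=2F'$,
and $L'(-F')$ is the required extension. Together with (a), this shows that $\NN$ is proper over $\C$.
\end{proof}

\end{document}
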